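# Accuracy of the One-Loop Theory of a Charged Polymer in an Electrolyte: Bounds Uniform in the Volume

Claude

*Autonomous unpublished manuscript*

## Abstract

In the lattice field theory of a charged polymer in an electrolyte [S. Tsonchev, R. D. Coalson and A. Duncan, cond-mat/9902325], the free energy is approximated by a unique mean-field value plus a one-loop determinant. The error of this approximation is bounded here. If each accessible site holds of order $n$ monomers and the couplings are of order $1/n$, the error per site is at most of order $n^{-1/2}$, however dilute the ions are. It is of order $1/n$ when the ionic occupations are also of order $n$, and this rate is optimal. The bounds are uniform in the volume, the chain length and the shape of the container. They assume neither ground-state dominance nor charge symmetry, and they cover a charged chain without excluded volume. The fluctuating densities are shown to be close to the one-loop Gaussian field. The Borue–Erukhimovich correlation free energy of a bulk solution follows at high density.

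## 1 Introduction

Lattice field theory replaces the pair interaction of a Coulomb gas by an integral over an auxiliary potential [1]. Tsonchev, Coalson and Duncan [2] added a long charged polymer to this description. They proved that the mean-field functional is convex and expressed the first fluctuation correction as a determinant. They later established uniqueness of the mean field without ground-state dominance [3].

The determinant is meant to measure the error of mean-field theory. Convexity, however, does not bound the remainder of an oscillatory integral, and the higher loops are known only as a formal series in the inverse density [4,5]. The aim of this paper is to bound the remainder for a system of any size.

Several rigorous results are close to this question. Determinant asymptotics are known for Markov processes on a fixed state space [6,7] and for Coulomb particles with a fixed limiting profile [8]. General Laplace expansions have been carried up to dimensions small compared with the large parameter [9]. None of these allows the number of sites $N$ to grow at fixed occupation $n$. Debye–Hückel asymptotics in infinite volume have been proved for simple ions, for example in the charge-symmetric gas [10] and the two-dimensional one-component plasma [11]. For a chain, Brydges, van der Hofstad and König [12] obtained the exact law of the site occupations. Their upper bound loses a factor $e^{O(N)}$, which is as large as the one-loop term itself. We know of no earlier volume-uniform estimate for the coupled system that resolves this term.

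Section 2 defines the model, and Section 3 gives the mean-field solution and states the error bound. Section 4 estimates the weight of a monomer profile, starting from the last-exit representation of Huang, Kious, Sidoravicius and Tarrès [13]. The partition function is bounded from below in Section 5 and from above in Section 6. The upper bound uses Talagrand's transport inequality [14]. That inequality was applied to mean-field approximations by Augeri [15], and a related use of logarithmic Sobolev inequalities for Laplace approximations appears in [16]. Section 7 treats periodic and uniform systems and shows that the rate $1/n$ cannot be improved. Section 8 discusses the limits of the result.

## 2 Lattice formalism for a charged chain and mobile ions

Let $\Lambda$ consist of $N$ sites of the cubic lattice or a cubic torus. The chain is confined to a connected subset $\Omega$ with at least two sites. It is a nearest-neighbor path from $a$ to $b$, with continuous contour parameter and total length $M$. Write $\ell_x$ for the length it spends at $x$.

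The a priori weight of a path is $e^{-\sum h_x\ell_x}$ times Lebesgue measure on the contour positions of its steps. Integrating $e^{-v\cdot\ell}$ then gives $\langle a|e^{-M(H_0+v)}|b\rangle$, where $H_0$ has diagonal entries $h_x$ and entries $-1$ between neighbors. The arbitrary numbers $h_x$ contain the walls and the one-body potential. The hopping coefficient $a_p^2/6a_l^2$ of [2] has been absorbed into the unit of contour length.

An index $j$ denotes an ionic species together with a site $x(j)$ accessible to it. It has valence $z_j$, activity $\gamma_j>0$ and occupation $k_j=0,1,\dots$, with weight $\gamma_j^{k_j}/k_j!$. In thermal units the interaction is

$$U(\ell,k)=\frac\lambda2\sum_x\ell_x^2+\frac12\,q\cdot Wq,\qquad q_x=q_x^{f}-p\ell_x+\sum_{j:\,x(j)=x}z_jk_j. \tag{1}$$

Here $\lambda\ge0$, the $q^f_x$ are fixed charges, and $W$ is any positive semidefinite matrix. The partition function $Z_{ab}$ is the total of $e^{-U}$ over chain and ion configurations. A Hubbard–Stratonovich transformation of (1) gives the field integral of [2], before its ground-state approximation.

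For electrostatics with grounded boundaries, $W=(-\alpha_0\Delta)^{-1}$ with $\alpha_0=\epsilon a_l/4\pi\beta e^2$. On a cubic torus we assign the constant mode the eigenvalue $1/\alpha_0$, which penalizes net charge. In both cases $W\ge1/(12\alpha_0)$, and $\alpha_0W_{xx}$ is bounded independently of $\Lambda$.

## 3 Mean-field theory and the error of its one-loop correction

Let $F_0$ be the minimum, subject to $\sum\rho_x=M$, of

$$\sqrt\rho\cdot H_0\sqrt\rho+\sum_j\nu_j\left(\log\frac{\nu_j}{\gamma_j}-1\right)+U(\rho,\nu).$$

This functional is convex, strictly so in the interior, and has infinite inward slope at the boundary. Its minimizer is therefore unique and positive. With $\phi=Wq(\rho,\nu)$ and $\psi=\sqrt{\rho/M}$, it satisfies

$$\nu_j=\gamma_je^{-z_j\phi_{x(j)}},\qquad H\psi=E_0\psi,\qquad H=H_0+\lambda\rho-p\phi. \tag{2}$$

These are the mean-field equations of [2], and $F_0$ is minus the saddle value of the functional used there.

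Put $X=(\ell-\rho,k-\nu)$, and let $V$ be the Hessian of $U$. Expanding $U$ about the minimizer and using (2) gives the exact identity

$$Z_{ab}=e^{-F_0}\,\Xi,\qquad \Xi=\int P(d\ell)\sum_k\prod_j\pi_{\nu_j}(k_j)\,e^{-X\cdot VX/2}. \tag{3}$$

Here $\pi_\nu$ is the Poisson law of mean $\nu$. The measure $P$ is the chain weight with $h_x$ replaced by the diagonal of $H-E_0$, namely $\bar h_x=\sum_{y\sim x}\sqrt{\rho_y/\rho_x}$.

The one-loop free energy is

$$F_1=\tfrac12\log\det(1+V\Gamma),\qquad \Gamma=2\sqrt\rho\,(H-E_0)^{+}\sqrt\rho\ \oplus\ \mathrm{diag}(\nu_j), \tag{4}$$

where $+$ denotes the inverse on the complement of $\psi$. The polymer block is $2MG_c$ in the notation of [2]. Thus $e^{-F_1}$ is the Gaussian fluctuation integral of that paper, normalized by its free value.

Suppose that numbers $n$ and $K\ge2$ satisfy the following conditions.

- **(a)** $n/K\le\rho_x\le Kn$ on $\Omega$, and $\nu_j\le Kn$ for all $j$.
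- **(b)** $\lambda\le K/n$, $W_{xx}\le K/n$ and $|p|,|z_j|\le K$, with at most $K$ indices $j$ at each site.
- **(c)** Either $\lambda\ge1/(Kn)$, or both $|p|\ge1/K$ and $W\ge1/(Kn)$.

Call $j$ *dense* if $\nu_j\ge\sqrt n$ and *dilute* otherwise. Let $\Gamma'$ be $\Gamma$ with its dilute entries set to zero. Let $g$ be the centered Gaussian vector with covariance $\Gamma'(1+V\Gamma')^{-1}$, and define

$$\mathcal E=\frac Nn+\sum_j\min\left(\frac1{\nu_j},\frac{\nu_j}n\right).$$

**Theorem.** *There is an absolute constant $c_*$ such that, if (a)–(c) hold and $n\ge K^{c_*}$, then for all $a,b\in\Omega$*

$$\bigl|\log Z_{ab}+F_0+F_1-\log(\psi_a\psi_b)\bigr|\le K^{c_*}\mathcal E. \tag{5}$$

*Moreover, the exact equilibrium fluctuation $X$ can be realized jointly with $g$ so that*

$$\mathbb E\,(X-g)\cdot V(X-g)\le K^{c_*}\mathcal E,\qquad \sum_{x\in\Omega}\mathbb E\,|X_x-g_x|\le K^{c_*}\sqrt{nN\mathcal E}. \tag{6}$$

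One always has $\mathcal E\le2KN/\sqrt n$. If each $\nu_j$ is either at least $n/K$ or at most $K$, then $\mathcal E\le2K^2N/n$. For comparison, $F_0$ is in general of order $nN$ and $F_1$ of order $N$. No relation between $N$ and $n$ is required.

Summing over endpoints gives (5) for a ring, with $\psi_a\psi_b$ replaced by $1$, and for a free chain, with $\psi_a\psi_b$ replaced by $(\sum_x\psi_x)^2$.

In the proof, $c$ denotes absolute constants and $C$ denotes numbers bounded by a fixed power of $K$. Two Gaussian inequalities will be quoted.

**(G1)** [17] For a centered Gaussian measure, a symmetric convex set $A$ and a symmetric slab $S$ satisfy $\Pr(A\cap S)\ge\Pr(A)\Pr(S)$. In particular, conditioning on $A$ does not increase the absolute moments of a linear functional.

**(G2)** [14] Let $B$ be a positive definite form on a Euclidean space, and put $\mathcal G=\int e^{-y\cdot By/2}dy$. Let $Y$ have finite second moment and finite differential entropy $S(Y)$. Then $Y$ can be coupled to the centered Gaussian $g$ with precision $B$ so that

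$$S(Y)\le\log\mathcal G+\mathbb E\left[Y\cdot Bg-\tfrac12g\cdot Bg\right].$$

This is Talagrand's inequality, that $\mathbb E(Y-g)\cdot B(Y-g)$ is at most twice the relative entropy, with the square expanded.

We also use the decreasing function

$$P_0(t)=\int_{-\pi}^{\pi}e^{-t(1-\cos\theta)}\frac{d\theta}{2\pi}\le\frac{1+c/t}{\sqrt{2\pi t}},\qquad P_0(t)\ge\frac1{c\sqrt t}\quad(t\ge1). \tag{7}$$

By Fourier inversion, $P_0(t)$ bounds every point probability of a Poisson variable of mean $t$. The same holds for a difference of two independent Poisson variables whose means add to $t$.

## 4 Statistical weight of a monomer profile

### 4.1 Random currents

Give each bond $e=xy$ of $\Omega$ a weight $J_e\ge0$, and let $m_{xy},m_{yx}$ be independent Poisson variables of mean $J_e$. With $(\operatorname{div}m)_x=\sum_y(m_{xy}-m_{yx})$, define

$$\Theta_J(v)=\Pr(\operatorname{div}m=v)=\int\prod_x\frac{d\theta_x}{2\pi}\,\cos(v\cdot\theta)\,e^{-2\sum_eJ_e(1-\cos\nabla_e\theta)}.$$

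This function is even in $v$ and largest at $v=0$. Also, $\Theta_J(0)$ decreases with each $J_e$.

Now let all $J_e\ge1$. For any set $F$ of directed bonds,

$$\Theta_J(\operatorname{div}1_F)\ge\Theta_J(0)\prod_{e\in F}(1+1/J_e)^{-1}. \tag{8}$$

Indeed, adding $1_F$ to $m$ multiplies its probability by $\prod_FJ_e/(m_e+1)$. Given $\operatorname{div}m=0$, the mean of $m_e$ is $J_e\Theta_J(-\operatorname{div}1_e)/\Theta_J(0)\le J_e$. Jensen's inequality gives (8).

Let $d=|\Omega|-1$, and let $\tau(J)=\sum_T\prod_{e\in T}J_e$ be the sum over spanning trees. It equals the determinant of the weighted Laplacian with one row and the corresponding column removed. We claim that

$$\left|\log\Theta_J(0)+\tfrac12\log\bigl[(4\pi)^d\tau(J)\bigr]\right|\le c\sum_e\frac1{J_e}. \tag{9}$$

For the lower bound, fix $\theta_b=0$ and use the fundamental domain in which $|\nabla_e\theta|<\pi$ on one spanning tree. Since $2(1-\cos t)\le t^2$, the integral is at least $[(4\pi)^d\tau]^{-1/2}$ times the Gaussian probability of this domain. Each $\nabla_e\theta$ has variance at most $1/(2J_e)$. By (G1) and Chebyshev's inequality, that probability is at least $\prod_e(1-1/(2\pi^2J_e))$.

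For the upper bound, orient the bonds and write $\Theta_J(0)$ as a sum over integer circulations $f$ of $\prod_e\Pr(m_{xy}-m_{yx}=f_e)$. Tilt the two means to $J_ee^{\pm\alpha}$ and use (7). Each factor is then at most

$$(4\pi J_e)^{-1/2}e^{c/J_e-A_e(f_e)},\qquad A_e(y)=\sup_\alpha\,[\alpha y-2J_e(\cosh\alpha-1)],$$

and $A_e''\le1/(2J_e)$.

Equip the real circulations with the norm $\|f\|^2=\sum f_e^2/2J_e$, and normalize their volume so that the integer lattice has unit cell volume one. By integrality of network flows, every real circulation is within $1$, bond by bond, of an integer one. Hence $\|f\|^2\le\sum1/2J_e$ on the Voronoi cell. This cell is symmetric, so Jensen's inequality on each of its translates gives

$$\sum_fe^{-\sum A_e(f_e)}\le e^{\sum1/4J_e}\int e^{-\sum A_e(f_e)}df.$$

Apply (G2), with this norm, to the normalized integrand, and choose $\alpha_e=g_e/2J_e$ in the supremum. The integral is at most

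$$\int e^{-\|f\|^2/2}df\ \cdot\ \exp\mathbb E\sum_e2J_e\left(\cosh\alpha_e-1-\tfrac12\alpha_e^2\right).$$

The last exponent is at most $c\sum1/J_e$, because $\operatorname{Var}\alpha_e\le1/(2J_e)$.

Finally, $\prod(4\pi J_e)^{-1/2}\int e^{-\|f\|^2/2}df$ is the density at zero of $(\operatorname{div}f)_{x\ne b}$ for independent Gaussian $f_e$ of variance $2J_e$. This follows because the map from $f$ to its divergence and its values off a spanning tree is unimodular. That density is $[(4\pi)^d\tau]^{-1/2}$, which proves (9).

### 4.2 The chain

Consider paths whose set of visited sites is $\Omega'$. The last exits from the sites other than $b$ form a spanning tree $T$ of $\Omega'$, directed toward $b$. The counts $m_{xy}$ of the remaining steps satisfy

$$\operatorname{div}m=v_T:=1_a-1_b-\operatorname{div}1_T.$$

By the BEST bijection [18,13], there are $\prod_x\bigl(m_x!/\prod_ym_{xy}!\bigr)$ step sequences with given $(T,m)$, where $m_x=\sum_ym_{xy}$. Dividing $\ell_x$ among the $m_x+1$ visits to $x$ supplies a factor $\ell_x^{m_x}/m_x!$. The density of this part of $P$, with respect to $\prod_{x\in\Omega'\setminus b}d\ell_x$, is therefore

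$$e^{-\bar h\cdot\ell}\sum_T\ \sum_{\operatorname{div}m=v_T}\ \prod_{(x,y)}\frac{\ell_x^{m_{xy}}}{m_{xy}!}
=e^{-I(\ell)}\sum_T\sqrt{\frac{\ell_a}{\ell_b}}\prod_{(x\to y)\in T}\sqrt{\frac{\ell_y}{\ell_x}}\ \Theta_J(v_T). \tag{10}$$

Here and below,

$$J_{xy}=\sqrt{\ell_x\ell_y},\qquad \bar J_{xy}=\sqrt{\rho_x\rho_y},\qquad s_x=\frac{\ell_x}{\rho_x}-1,\qquad I(\ell)=\sum_e\bar J_e\bigl(\nabla_e\sqrt{1+s}\bigr)^2.$$

For $\Omega'=\Omega$, the sum in (10) without the factors $\Theta_J$ equals $\sqrt{\ell_a\ell_b}\,\tau(J)/\prod_x\ell_x$. This motivates the definition

$$D(\ell)=\frac{\sqrt{\ell_a\ell_b\,\tau(J)}}{(4\pi)^{d/2}\prod_x\ell_x}.$$

Call a site *good* if $|s_x|\le1/2$ and *bad* otherwise. The function $\log\tau$ is concave in $J$ and convex in $\log J$. Its derivatives $\omega_e=\partial\log\tau/\partial\log J_e$ at $\bar J$ lie in $[0,1]$. Its two tangent planes show that, if all sites are good,

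$$\bigl|\log D(\ell)-\log D(\rho)-\sigma\cdot s\bigr|\le c\sum_xs_x^2, \tag{11}$$

where $\sigma_x=\frac14\sum_{e\ni x}\omega_e-1+\frac12(1_a+1_b)_x$ and $|\sigma_x|\le2$.

Removing the path from $a$ to $b$ from $T$ leaves a set $F$ with $v_T=-\operatorname{div}1_F$. Equations (8)–(11) thus give, where all sites are good,

$$P(d\ell)\ge D(\rho)\exp\left[-I(\ell)+\sigma\cdot s-c\sum s_x^2-CN/n\right]\prod_{x\ne b}d\ell_x. \tag{12}$$

An upper bound must also cover bad sites, including unvisited ones. Let $\ell'$ equal $\ell$ at good sites and $\rho$ at bad sites, with bond weights $J'$. Let $J''$ be $J'$ with the bonds touching bad sites set to zero. Then

$$\Theta_J(v_T)\le\Theta_{J''}(0)\le\Theta_{J'}(0)\,(Cn^3)^{\#\mathrm{bad}}.$$

The second inequality follows by requiring zero net current on each removed bond, an event of probability $P_0(2J'_e)$.

Next put $w_x=\ell_x/\ell'_x$. Passing from $\ell'$ to $\ell$ multiplies the square roots in (10) by $\prod_{x\in\Omega'}w_x^{(i_x-1)/2}$. Here $i_x$ counts the tree bonds entering $x$, increased by one at $x=a$. We have $0\le i_x\le7$ and $i_b\ge1$.

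Attaching the unvisited sites along fixed bonds extends the trees of $\Omega'$ injectively to trees of $\Omega$. Each added factor $\sqrt{\ell'_y/\ell'_x}$ is at least $1/C$. By (9), the density (10) is therefore at most $e^{-I(\ell)+CN/n}D(\ell')$, multiplied by

- $Cn^3(1+w_x)^3$ for each bad site, and
- $w_x^{-1/2}$ for each visited $x\ne b$ with $w_x<1/2$.

Let $\mu_x$ be Lebesgue measure on $[\rho_x/2,\infty)$. On $[0,\rho_x/2)$, let it be proportional to a unit atom at zero plus $(\rho_x/\ell)^{1/2}d\ell$, normalized to total mass $\rho_x/2$. The normalization costs at most a factor $6$ per bad site. Applying (11) to $\ell'$ gives, for all profiles,

$$P(d\ell)\le D(\rho)\exp\left[-I(\ell)+\sigma\cdot s+\sum_x\chi(s_x)+CN/n\right]\prod_{x\ne b}\mu_x(d\ell_x), \tag{13}$$

where $\chi(s)=cs^2$ for $|s|\le1/2$ and $\chi(s)=C|s|\log n$ otherwise.

## 5 Corrections to mean-field theory: lower bound on the partition function

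Let $\mathcal X$ be the space of fluctuations whose monomer components sum to zero and whose dilute components vanish. Its coordinates are the $X_x$ with $x\ne b$ and the dense $X_j$. Let $L=\sqrt\rho\,(H-E_0)\sqrt\rho$, which is the Laplacian with weights $\bar J$. On $\mathcal X$ define

$$X\cdot BX=\tfrac12s\cdot Ls+\sum_{j\ \mathrm{dense}}\frac{X_j^2}{\nu_j}+X\cdot VX,\qquad s_x=X_x/\rho_x.$$

For $V=0$, the Gaussian with this precision has covariance $\Gamma'$. In general it is therefore the vector $g$ of the theorem.

Put $\mathcal N=D(\rho)\prod_{\rm dense}(2\pi\nu_j)^{-1/2}$ and $\mathcal G=\int_{\mathcal X}e^{-X\cdot BX/2}dX$. The substitution $s_x=t_x-\rho\cdot t/M$, with $t_b=0$, has Jacobian $\rho_b/M$. It gives

$$\int e^{-s\cdot Ls/4}\prod_{x\ne b}d\ell_x=M^{-1}\Bigl(\prod_x\rho_x\Bigr)(4\pi)^{d/2}\tau(\bar J)^{-1/2}.$$

Hence $\mathcal{NG}=\psi_a\psi_b\det(1+V\Gamma')^{-1/2}$. Restoring the dilute entries increases the log determinant by at most $\sum_{\rm dilute}\nu_jV_{jj}$. Since $V_{jj}\le C/n$,

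$$\bigl|\log(\mathcal{NG})-\log(\psi_a\psi_b)+F_1\bigr|\le C\mathcal E. \tag{14}$$

Condition (c) implies, for every vector $X$,

$$X\cdot VX\ge\frac1{Cn}\sum_{x\in\Omega}\Bigl(X_x-\sum_{j:\,x(j)=x}\zeta_jX_j\Bigr)^2, \tag{15}$$

with $\zeta_j=0$ in the first alternative and $\zeta_j=z_j/p$ in the second. Together with $\nu_j\le Kn$, this gives $\sum_xX_x^2\le Cn\,X\cdot BX$ on $\mathcal X$. The relative Gaussian fluctuations therefore satisfy

$$u_x=\frac{g_x}{\rho_x},\quad\operatorname{Var}u_x\le\frac Cn;\qquad\alpha_j=\frac{g_j}{\nu_j},\quad\operatorname{Var}\alpha_j\le\frac1{\nu_j}\quad(j\text{ dense}). \tag{16}$$

We now bound $\Xi$ from below. Jensen's inequality removes the dilute ions at a cost $\exp(-\frac12\sum_{\rm dilute}\nu_jV_{jj})$.

For the dense ions use the identity $\sum_kG(k)=\int dy\,\mathbb E\,G(\lfloor y+\eta\rfloor)$, where the $\eta_j$ are independent and uniform on $[0,1)$. Restrict to $|y_j-\nu_j|\le\nu_j/2$ and apply Jensen's inequality to $\eta$. The rounded variables are independent, with means $y_j$ and variances at most $1/4$. Rounding thus adds at most $\sum V_{jj}/8$ to the interaction. With $t_j=y_j/\nu_j-1$, Stirling's formula and Taylor expansion give

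$$-\mathbb E\log\pi_{\nu_j}(\lfloor y_j+\eta_j\rfloor)\le\tfrac12\log(2\pi\nu_j)+\tfrac12\nu_jt_j^2+\left(\tfrac12t_j-\tfrac16\nu_jt_j^3\right)+c\nu_jt_j^4+\frac c{\nu_j}.$$

For good profiles, $I(\ell)$ equals $s\cdot Ls/4$ plus a cubic form plus a remainder bounded by $Cn\sum s_x^4$. Using (12), we obtain

$$\Xi\ge\mathcal Ne^{-C\mathcal E}\int_A\exp\left[-\tfrac12X\cdot BX+O(X)-C\sum_x(s_x^2+ns_x^4)-c\sum_{\rm dense}\nu_jt_j^4\right]dX.$$

Here $O$ is an odd function, and $A\subset\mathcal X$ is the symmetric convex set $|s_x|,|t_j|\le1/2$.

By (G1) and (16), $A$ has Gaussian probability at least $e^{-C\mathcal E}$. Apply Jensen's inequality under the Gaussian conditioned on $A$. The odd function averages to zero, and (G1) bounds the mean of the even remainders by $C\mathcal E$. Thus

$$\log\Xi\ge\log(\mathcal{NG})-C\mathcal E. \tag{17}$$

## 6 Corrections to mean-field theory: upper bound on the partition function

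When $N\gg n$, large local fluctuations cannot simply be discarded. We instead couple the exact ensemble to $g$ and expand about $g$. Departures from $g$ will be paid for by the stiffness (15).

Their size is measured by the convex function $\Upsilon(t)=|t|\log(1+|t|)$. It satisfies

$$\tfrac12\min(t^2,|t|)\le\Upsilon(t)\le t^2,\qquad\Upsilon(rt)\le r^2\Upsilon(t)\quad(r\ge1),$$

and, for any $\theta>0$,

$$|\zeta t|\le\theta n\Upsilon(t)+\frac{\zeta^2}{\theta n}e^{|\zeta|/\theta n}. \tag{18}$$

To check (18), distinguish whether $\log(1+|t|)$ exceeds $|\zeta|/\theta n$. Note also that $\nu\Upsilon(y/\nu)$ decreases with $\nu$.

### 6.1 Passage to continuous variables

Let $r(\alpha)=e^\alpha-1-\alpha-\alpha^2/2+\alpha^4$. For dense $j$, define

$$A_j(y)=\sup_\alpha\left[\alpha\left(y+\tfrac12\right)-\nu_j\left(\tfrac12\alpha^2+r(\alpha)\right)\right].$$

Since $e^\alpha+12\alpha^2\ge1/2$, we have $A_j''\le2/\nu_j$.

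Write $\pi_\nu(k)=e^{-\alpha k+\nu(e^\alpha-1)}\pi_{\nu e^\alpha}(k)$ and apply (7). For $\nu\ge1$ we have $\log(1+ce^{-\alpha}/\nu)\le3c/\nu+\nu\alpha^4$, as one checks separately for $\alpha\ge-1$ and $\alpha<-1$. Therefore

$$-\log\pi_{\nu_j}(k)\ge\tfrac12\log(2\pi\nu_j)+A_j(k-\nu_j)-c/\nu_j. \tag{19}$$

Draw $(\ell,k)$ from the exact Gibbs law, and construct $Y\in\mathcal X$ as follows.

For dense $j$, put $Y_j=X_j+\eta_j$, with independent $\eta_j$ uniform on $[-\frac12,\frac12]$. For $x\ne b$, the measure $\mu_x$ is the image of Lebesgue measure on $[0,\infty)$ under its quantile map. Take $\rho_x+Y_x$ to be the preimage of $\ell_x$, chosen uniformly when $\ell_x=0$. Then $Y_x=X_x$ at good sites $x\ne b$, and $|Y_x-X_x|\le\rho_x/2$ at bad ones.

These operations preserve entropy relative to the reference measures $\mu_x$ and counting measure. The density of $Y$ is bounded, and its second moment is finite.

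Let $\mathcal H(Y)$ be the relative entropy of the dilute occupations, given $Y$, with respect to their product Poisson law. Let $\tilde X$ be $X$ with its dense components replaced by $Y_j$. Take the logarithm of the Gibbs density, use (13) and (19), and average. This gives

$$\log\Xi\le\log\mathcal N+C\mathcal E+S(Y)-\mathbb E\mathcal H-\mathbb Ef, \tag{20}$$

$$f=I(\ell)-\sigma\cdot s-\sum_x\chi(s_x)+\sum_{\rm dense}A_j(Y_j)+\tfrac12\tilde X\cdot V\tilde X.$$

The cost of adding the noise is at most $\sum_{\rm dense}(1/12\nu_j+V_{jj}/24)$, and is included in $C\mathcal E$.

Now couple $g$ to $Y$ by (G2), with $g$ conditionally independent of the dilute occupations given $Y$. Define

$$\delta_x=s_x-u_x,\qquad\delta_j=(Y_j-g_j)/\nu_j\quad(j\text{ dense}),\qquad Q=(\tilde X-g)\cdot V(\tilde X-g).$$

### 6.2 Expansion about the Gaussian field

The interaction is exactly $\tilde X\cdot Vg-\frac12g\cdot Vg+\frac12Q$.

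For the chain, write $\sqrt{1+s}=1+s/2-R(s)$, where $R(s)=(\sqrt{1+s}-1)^2/2$. Completing a square on each bond gives

$$I(\ell)\ge\tfrac12s\cdot Lu-\tfrac14u\cdot Lu-\sum_x\beta_xR(s_x),\qquad\beta=Lu. \tag{21}$$

By (16), $\operatorname{Var}\beta_x\le Cn$.

For a dense ion, choose $\alpha=\alpha_j+t$ in the definition of $A_j$. From $|r'(\alpha)|\le5\alpha^2e^{|\alpha|}$ we obtain

$$|r(\alpha_j+t)-r(\alpha_j)|\le c\left(t^2e^{3|t|}+\alpha_j^4e^{2|\alpha_j|}\right).$$

Also $|t|/2\le\nu_jt^2+1/\nu_j$. The terms involving $t$ are therefore at least $\nu_j(t\delta_j-ct^2e^{3|t|})$. Take $t=2c_0\operatorname{sgn}(\delta_j)\log(1+|\delta_j|)$, with $c_0$ a small absolute constant. Since $\log(1+y)\le y/\sqrt{1+y}$ for $y\ge0$, this yields

$$A_j(Y_j)\ge\alpha_jY_j-\tfrac12\nu_j\alpha_j^2+c_0\nu_j\Upsilon(\delta_j)-e_j(g). \tag{22}$$

Here $e_j=\nu_jr(\alpha_j)+c\nu_j\alpha_j^4e^{2|\alpha_j|}-\alpha_j/2+1/\nu_j$. Its mean is at most $c/\nu_j$ by (16).

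The bilinear terms obtained so far pair $Bg$ with the true monomer fluctuation, whereas (G2) requires $Y$. Their difference is $\sum_{x\ne b}(Y_x-X_x)\xi_x$, where $\xi_x=(1_x-1_b)\cdot Bg$. The diagonal monomer entries of $B$ are at most $C/n$, so $\operatorname{Var}\xi_x\le C/n$. With $\Phi=Vg$, we arrive at

$$f\ge Y\cdot Bg-\tfrac12g\cdot Bg+\tfrac12Q+\sum_{\rm dense}\bigl[c_0\nu_j\Upsilon(\delta_j)-e_j\bigr]+\sum_{\rm dilute}\Phi_jX_j-\sum_x\mathcal R_x, \tag{23}$$

$$\mathcal R_x=\beta_xR(s_x)+\sigma_xs_x+\chi(s_x)+Cn|\xi_x|\,1_{x\text{ bad}}.$$

We claim that, for $\theta$ any fixed inverse power of $K$ and $c_*$ large enough,

$$\mathcal R_x\le c\theta n\Upsilon(\delta_x)+e_x(g),\qquad\mathbb E\,e_x\le C/n. \tag{24}$$

Drop the site index. We have $0\le R(s)\le|s|/2$, and $|R(s)-s^2/8|\le c|s|^3$ for $|s|\le2$. Considering separately whether $|u|$ and $|\delta|$ are both at most one gives

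$$|R(s)-u^2/8|\le c\bigl(|u|^3+|u||\delta|+\min(\delta^2,|\delta|)\bigr).$$

The terms of $\mathcal R_x$ are now treated as follows.

1. The terms $\beta u^2/8$ and $\sigma u$ are odd in $g$ and have mean zero. The term $|\beta||u|^3$ has mean at most $C/n$.

2. For $|\beta u||\delta|$ and $|\sigma\delta|$, use (18). The product $\beta u$ has exponential tails on a scale $C$, so both remainders have mean at most $C/n$.

3. If $|\beta|\le\theta n$, then $|\beta|\min(\delta^2,|\delta|)\le2\theta n\Upsilon(\delta)$. Otherwise use (18) on $|\beta\delta|$. The remainder is at most $\beta^4(\theta n)^{-3}e^{|\beta|/\theta n}$, whose mean is at most $C/n$.

4. At a good site, $s^2\le c(\Upsilon(\delta)+u^2)$. At a bad site, either $|\delta|\ge|s|/2$ or $|u|\ge|s|/2$, so $|s|\le c(\Upsilon(\delta)+u^4)$. Since $C\log n\le\theta n$, it follows that $\chi(s)\le\theta n\Upsilon(\delta)+cu^2+nu^4$.

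5. Young's inequality gives $Cn|\xi|1_{\rm bad}\le\theta n1_{\rm bad}+Cn\xi^4$. Here $1_{\rm bad}\le c(\Upsilon(\delta)+u^4)$, and both $nu^4$ and $n\xi^4$ have mean at most $C/n$.

This proves (24).

### 6.3 Absorption of the remainders

Apply (15) to $\tilde X-g$, whose monomer components are $\rho_x\delta_x$. Use the convexity and scaling of $\Upsilon$, together with $n\Upsilon(y/n)\le K\nu_j\Upsilon(y/\nu_j)$. For some $C_0$ bounded by a power of $K$, this gives

$$\frac n{C_0}\sum_x\Upsilon(\delta_x)\le\frac Q4+c_0\sum_{\rm dense}\nu_j\Upsilon(\delta_j)+\frac18\sum_{\rm dilute}n\Upsilon(X_j/n). \tag{25}$$

Choose $\theta$ in (24) so that $c\theta\le1/(2C_0)$. Insert (23)–(25) into (20) and use (G2). The result is

$$\begin{aligned}\log\Xi+\tfrac14\mathbb EQ+\frac n{2C_0}\sum_x\mathbb E\Upsilon(\delta_x)\le{}&\log(\mathcal{NG})+C\mathcal E\\&+\mathbb E\Bigl[\sum_{\rm dilute}\bigl(\tfrac n8\Upsilon(X_j/n)-\Phi_jX_j\bigr)-\mathcal H\Bigr].\end{aligned} \tag{26}$$

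Condition on $(Y,g)$ and apply the Gibbs variational inequality. By Cauchy–Schwarz, the last line is at most

$$\frac12\sum_{\rm dilute}\mathbb E\left[\log\bigl\langle e^{-2\Phi_jX_j}\bigr\rangle+\log\bigl\langle e^{n\Upsilon(X_j/n)/4}\bigr\rangle\right],$$

where the angular brackets are Poisson averages at fixed $g$.

The first logarithm is at most $2\nu_j\Phi_j^2e^{2|\Phi_j|}$. Since $B\ge V$ on $\mathcal X$, we have $\operatorname{Var}\Phi_j\le V_{jj}\le C/n$. Its mean is therefore at most $C\nu_j/n$.

For the second, put $w=\nu_j\Upsilon(X_j/\nu_j)$. The Poisson Chernoff bound gives $\Pr(w\ge t)\le2e^{-t/2}$. Moreover, $n\Upsilon(X_j/n)\le\min(w,X_j^2/n)$ and $X_j^2\le2\nu_jw+4w^2$. Consequently

$$\bigl\langle e^{n\Upsilon(X_j/n)/4}\bigr\rangle\le1+\frac1{4n}\bigl\langle X_j^2e^{w/4}\bigr\rangle\le1+\frac{c(\nu_j+1)}n.$$

The last line of (26) is thus at most $C\mathcal E$. Together with (3), (14) and (17), this proves (5).

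Comparison with (17) also gives $\mathbb EQ\le C\mathcal E$ and $n\sum_x\mathbb E\Upsilon(\delta_x)\le C\mathcal E$. Removing the noise $\eta$ gives the first bound in (6). The second follows from $|t|\le2\sqrt{\Upsilon(t)}+2\Upsilon(t)$ and Cauchy–Schwarz. The proof of the theorem is complete.

## 7 Results for periodic and uniform systems

### 7.1 Periodic structures

Scale the activities, fixed charges and chain length by $n$, and scale $\lambda$ and $W$ by $1/n$. The mean-field functional is then multiplied by $n$, and its minimizer is $n$ times a fixed positive profile. For Coulomb $W$, conditions (a)–(c) hold with $K$ independent of $n$, provided $\lambda>0$ or $p\ne0$.

Now repeat a cubic unit cell over a torus, keeping the number of monomers per cell fixed and $\Omega$ connected. Examples are a crystal of charged colloids and a network of cavities joined by channels. By uniqueness, the minimizer is the periodic extension of the one-cell solution, so $K$ does not depend on the number of cells. The one-loop error per site is therefore $O(1/n)$ in the thermodynamic limit.

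By (6), the exact mean monomer profile differs from $\rho$ by $O(1)$ monomers per site, averaged over sites. The Gaussian fluctuations are of order $\sqrt n$.

### 7.2 The uniform solution

Take $\Omega=\Lambda$ to be a cubic torus, with a uniform neutral mean field. Let the species have valences $z_i$ and occupations $\nu_i$. Put

$$\kappa_E^2=2\lambda\rho,\qquad\kappa_D^2=\frac1{\alpha_0}\sum_iz_i^2\nu_i,\qquad q_0^4=\frac{2p^2\rho}{\alpha_0}.$$

At wave vector $\mathbf k\ne0$, the polymer entry of $\Gamma$ is $2\rho/\varepsilon$, where $\varepsilon=2\sum_{i=1}^3(1-\cos k_i)$. Hence $F_1/N$ converges to

$$f_1=\frac12\int\frac{d^3k}{(2\pi)^3}\log\left[\Bigl(1+\frac{\kappa_E^2}\varepsilon\Bigr)\Bigl(1+\frac{\kappa_D^2}\varepsilon\Bigr)+\frac{q_0^4}{\varepsilon^2}\right].$$

By (5), every limit point of $(-\log Z_{ab}-F_0)/N$ lies within $K^{c_*}\mathcal E/N$ of $f_1$.

To evaluate $f_1$ for long screening lengths, set

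$$t_1=\kappa_E^2+\kappa_D^2,\qquad t_2=\sqrt{\kappa_E^2\kappa_D^2+q_0^4},\qquad m^2=t_1+t_2.$$

The function $\log(1+t_1/\varepsilon+t_2^2/\varepsilon^2)-t_1/\varepsilon$ is bounded in modulus by $c\min(m^2/\varepsilon,m^4/\varepsilon^2)$. The density of states is $\sqrt\varepsilon/4\pi^2+O(\varepsilon^{3/2})$ on $[0,12]$. Replacing it by its leading term on $(0,\infty)$ therefore changes the subtracted integral by $O(m^4)$.

Factor the argument of the logarithm as $(1+m_1^2/\varepsilon)(1+m_2^2/\varepsilon)$, with $\operatorname{Re}m_i\ge0$. Each factor contributes $-m_i^3/12\pi$. Since $m_1^2+m_2^2=t_1$ and $m_1m_2=t_2$,

$$f_1=\frac{t_1}2\int\frac{d^3k}{(2\pi)^3\varepsilon}-\frac{(t_1-t_2)\sqrt{t_1+2t_2}}{12\pi}+O(m^4). \tag{27}$$

The first term is the lattice self-energy. The second is the Borue–Erukhimovich expression [19], which reduces at $p=0$ to the sum of the Edwards [20] and Debye–Hückel terms.

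The expression itself is classical. The theorem shows that (27) also holds for the exact correction to the mean-field free energy per site, provided $K$ is bounded by a power of $1/m$ and $n$ exceeds a sufficiently high power of $1/m$.

### 7.3 Optimality of the rate

Confine a neutral chain to two equivalent sites, with $M=2n$ and $\lambda=1/n$. Let the other $N-2$ sites be separated by grounded sites, so that $W=1/n$ on each. Place ions of valence $\pm1$ and activity $n$ on them.

The problem factorizes, and each ionic site contributes to $\Xi$ the factor

$$\sqrt{\frac n{2\pi}}\int e^{-n\varphi^2/2+2n(\cos\varphi-1)}d\varphi=\frac1{\sqrt3}\left(1+\frac1{36n}+O(n^{-2})\right).$$

The prefactor $1/\sqrt3$ is the one-loop value. The chain contributes an error $O(1/n)$ by the theorem. For large $N$ and $n$, the left side of (5) is therefore asymptotic to $N/36n$.

## 8 Discussion

The unique mean field and the determinant of [2] give the exact lattice free energy up to an error per site that vanishes with $1/n$, uniformly in the volume. The same argument controls the monomer profile and the electrostatic energy of the departure from Gaussian fluctuations. It uses no decay of correlations and no gap in the spectrum of $H$. The hypotheses can be checked from a computed mean-field solution.

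The result concerns high monomer occupation at a given lattice spacing. The constant $c_*$ has not been evaluated, and the bound deteriorates with a power of $K$. It therefore does not cover the continuum limit at fixed density, or the small occupations used in the numerical examples of [2].

We have treated one chain, grand canonical ions and, on the torus, a finite penalty on net charge. We do not know whether the error $O(N/n)$ persists when the ionic occupations lie far from both $1$ and $n$. Extending the bound to fine lattices and to regions nearly empty of polymer would bring it closer to the confined systems for which the theory was designed.
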